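\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{reminder}[theorem]{Reminder}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cs}{\mathscr S}
\newcommand{\ct}{\mathscr T}
\newcommand{\cm}{\mathscr M}
\newcommand{\cn}{\mathscr N}
\newcommand{\cp}{\mathscr P}
\newcommand{\cq}{\mathscr Q}
\newcommand{\cy}{\mathscr Y}
\newcommand{\fs}{\mathfrak S}
\newcommand{\fl}{\mathfrak L}
\newcommand{\fc}{\mathfrak C}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\ModS}{\mathrm{Mod}\text{-}\cs}
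\newcommand{\xr}{\xrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Hocolim}{Hocolim}
\DeclareMathOperator{\Holim}{Holim}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[The octahedral axiom passes to the colimit]{The octahedral axiom passes to the colimit: a short proof that $\ct^c$ and $\ct^b_c$ determine each other}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Neeman proved that the completion $\fs(\cs)$ of a triangulated category with respect to a good metric is triangulated, that it can be computed inside any good extension, and that it interchanges $\ct^c$ and $\ct^b_c$ when $\ct$ is coherent and weakly approximable. We give short proofs of all three results, in their original generality.

The octahedral axiom is read as asking for an isomorphism between two cones that have already been constructed. Such an isomorphism passes from one late stage of a Cauchy sequence to the colimit, so no mapping cones of morphisms of triangles and no uniform estimates are needed. We also describe the triangles of $\fs(\cs)$ by a lifting property that does not mention the metric, and this reduces the theorem on good extensions to a few lines.
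\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Can the bounded derived category of a coherent ring be rebuilt, triangles included, from the perfect complexes, and conversely? Prompted by Krause, Neeman~\cite{N} showed that it can. His answer rests on an abstract theorem, which says that a certain completion of a triangulated category is again triangulated, and the hard point in the proof is the octahedral axiom. The difficulty disappears if the axiom is read in a suitable way, so we begin with that reading.

\begin{observation}\label{O:oct}
Work in a category satisfying the axioms TR1, TR2 and TR3. Take composable morphisms $A\xr{f}B\xr{g}C$ and distinguished triangles
\begin{gather*}
A\xr{f}B\xr{p}X\xr{p'}\Sigma A,\qquad
A\xr{gf}C\xr{q}Y\xr{q'}\Sigma A,\\
B\xr{g}C\xr{r}Z\xr{r'}\Sigma B .
\end{gather*}
Put $\delta=(\Sigma p)r'$. Verdier's octahedral axiom asks for a distinguished triangle $X\xr{s}Y\xr{t}Z\xr{\delta}\Sigma X$ with
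\[
sp=qg,\qquad q's=p',\qquad tq=r,\qquad r't=(\Sigma f)q' .
\]
The morphism $\delta$ is known in advance, so we may choose a distinguished triangle
\[
X\xr{\sigma}V\xr{\tau}Z\xr{\delta}\Sigma X .
\]
Any other triangle ending in $\delta$ is isomorphic to this one, by an isomorphism that is the identity on $X$ and $Z$. Hence the axiom holds if and only if there is an isomorphism $\theta:V\to Y$ with
\begin{equation}\label{eq:oct}
\theta\sigma p=qg,\qquad q'\theta\sigma=p',\qquad
\tau\theta^{-1}q=r,\qquad r'\tau\theta^{-1}=(\Sigma f)q' .
\tag{$*$}
\end{equation}
By the same uniqueness of cones, it is enough to check this for one choice of the four triangles.
\end{observation}

In this form the axiom does not ask for a new triangle. All four triangles are cones of known morphisms, and it only remains to solve some equations. We will see that cones can be formed along a Cauchy sequence, and that a solution of the equations at one late stage induces a solution in the colimit.

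Here are the results we reprove. Let $\cs$ be an essentially small triangulated category with a good metric. Its completion $\fs(\cs)$ consists of those functors on $\cs$ which are colimits of Cauchy sequences and vanish on all sufficiently small objects. The definitions are recalled in Section~\ref{S1}.

\begin{theorem}[{\cite[Theorem~2.14]{N}}]\label{T:A}
The category $\fs(\cs)$ is triangulated. Its distinguished triangles are the colimits of Cauchy sequences of distinguished triangles of $\cs$, whenever these colimits lie in $\fs(\cs)$.
\end{theorem}

To compute $\fs(\cs)$ one embeds $\cs$ in a triangulated category $\ct$ where Cauchy sequences have well-behaved homotopy colimits. Such an embedding is called a good extension. It comes with a restricted Yoneda functor $\cy$ and a subcategory $\fs'(\cs)\subset\ct$; see Definition~\ref{D:ext}.

\begin{theorem}[{\cite[Theorem~3.23]{N}}]\label{T:B}
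For any good extension $\cs\to\ct$, the subcategory $\fs'(\cs)\subset\ct$ is triangulated and $\cy:\fs'(\cs)\to\fs(\cs)$ is a triangulated equivalence.
\end{theorem}

The application is to the subcategories $\ct^c$ and $\ct^b_c$ of a compactly generated category. The terms in the next statement are recalled in Notation~\ref{N:T} and Definition~\ref{D:wa}.

\begin{theorem}[{\cite[Sections~4--6]{N}}]\label{T:C}
Let $\ct$ be a triangulated category with coproducts, having a compact generator $G$ with $\Hom(G,\Sigma^lG)=0$ for $l\gg0$. Give $\ct^c$ and $[\ct^b_c]\op$ the metrics induced by a preferred $t$-structure.
\begin{enumerate}[\upshape(i)]
\item There is a triangulated equivalence $\fs(\ct^c)\cong\ct^b_c$. Up to equivalence, the metric depends only on the triangulated category $\ct^c$.
\item If $\ct$ is weakly approximable and coherent, there is a triangulated equivalence $\fs\big([\ct^b_c]\op\big)\cong[\ct^c]\op$. Up to equivalence, the metric depends only on the triangulated category $\ct^b_c$.
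\end{enumerate}
\end{theorem}

The corollaries for schemes, rings and spectra in \cite{N} are special cases of Theorem~\ref{T:C}.

\begin{remark}
The closest earlier proof is the original one. In \cite{N} the octahedral axiom is verified in its equivalent mapping cone form. A morphism of triangles is constructed at one stage, a new Cauchy sequence of triangles is grown from its mapping cone, and the colimit is compared with the mapping cone in $\fs(\cs)$. The comparison has to be made at the stage where the new sequence starts. The preparatory results therefore carry prescribed first terms and uniform estimates; see \cite[Lemmas~2.8 and~2.10, Corollary~2.11]{N}. The procedure is then repeated for Theorem~\ref{T:B}.

We keep the elementary part of this. Lemmas~\ref{L:stab}, \ref{L:cone} and~\ref{L:milnor}, and the extension step in Lemma~\ref{L:fill}, are Neeman's arguments without the refinements. We build all our sequences first and choose the stage last, so the refinements are never needed. Observation~\ref{O:oct} replaces the mapping cones, and the criterion of Corollary~\ref{C:rec} replaces the repetition.

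For Theorem~\ref{T:C} we follow the outline of \cite{N}, including its intrinsic descriptions of the metrics. The results on homotopy limits and colimits that it imports from \cite{N24} are replaced by direct arguments, with Lemma~\ref{L:closure} serving both directions.
\end{remark}

\begin{remark}
The other approaches known to us assume more. Krause~\cite{Kr} triangulates a sequential completion using Keller's morphic enhancements. Canonaco, Neeman and Stellari~\cite{CNS} develop completions of stable $\infty$-categories, and de Jong's notes~\cite{dJ} treat schemes. Recent work in the general setting, such as \cite{Ma}, quotes the first two theorems from \cite{N}.

We claim no novelty for Observation~\ref{O:oct} in itself, only for its use here. It is close to the forms of the axiom that compare the cones of parallel sides of a homotopy cartesian square; see \cite[Section~1.4]{Nbook} and \cite{Hu}. For other recent work on upgrading a pre-triangulation to a triangulation, see He and Le~\cite{HL}.
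\end{remark}

Sections~\ref{S1} and~\ref{S2} prove Theorem~\ref{T:A}, and Section~\ref{S3} proves Theorem~\ref{T:B}. They use only the basic properties of triangulated categories. Sections~\ref{S4} and~\ref{S5} prove the two halves of Theorem~\ref{T:C}. No result of \cite{N} is assumed.

\section{Cauchy sequences and their colimits}\label{S1}

\begin{reminder}\label{R:oct}
Subcategories are full and closed under isomorphisms. We use two standard consequences of the octahedral axiom.
\begin{enumerate}[\upshape(i)]
\item Composable morphisms $f,g$ give a distinguished triangle with vertices $\cone f\to\cone gf\to\cone g$.
\item (The $3\times3$ lemma, \cite[Proposition~1.1.11]{BBD}.) Given two distinguished triangles, a commutative square $(u,v)$ between their first morphisms extends to a morphism of triangles $(u,v,w)$ for which there is a distinguished triangle with vertices $\cone u\to\cone v\to\cone w$.
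\end{enumerate}
\end{reminder}

\begin{defin}
A \emph{good metric} on a triangulated category $\cs$ is a sequence of additive subcategories $\cm_1,\cm_2,\dots$, each closed under extensions, with $\Sigma^k\cm_{i+1}\subset\cm_i$ for $k=-1,0,1$. Two good metrics are \emph{equivalent} if every term of either one contains a term of the other.

A sequence of objects $d_1,d_2,\dots$ is \emph{null} if, for each $i$, we have $d_n\in\cm_i$ for $n\gg0$. A sequence $a_*=(a_1\to a_2\to\cdots)$ is \emph{Cauchy} if the cones of the maps $a_n\to a_{n+1}$ are null. A \emph{Cauchy triangle} is a diagram $a_*\to b_*\to c_*\to\Sigma a_*$ of maps of Cauchy sequences which is a distinguished triangle at every stage.
\end{defin}

Null sequences are closed under $\Sigma^{\pm1}$ and under termwise extensions. By Reminder~\ref{R:oct}(i), the morphisms with cone in $\cm_i$ are closed under composition. So the definition of Cauchy sequences agrees with the one in \cite{N}, and a subsequence of a Cauchy sequence is Cauchy.

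\begin{defin}
Let $\cs$ be essentially small, with a good metric. Let $\ModS$ be the abelian category of additive functors from $\cs\op$ to abelian groups, with suspension $\Sigma A=A\circ\Sigma^{-1}$. We regard $\cs$ as a subcategory by Yoneda, so that $\Hom(s,A)=A(s)$. Define subcategories of $\ModS$ as follows.
\begin{enumerate}[\upshape(i)]
\item $\fl(\cs)$ consists of the colimits of Cauchy sequences.
\item $\fc(\cs)$ consists of the functors that vanish on some $\cm_i$.
\item $\fs(\cs)=\fl(\cs)\cap\fc(\cs)$.
\end{enumerate}
A \emph{strong triangle} is a diagram isomorphic to the colimit of a Cauchy triangle. The \emph{distinguished triangles} of $\fs(\cs)$ are the strong triangles whose objects lie in $\fs(\cs)$.
\end{defin}

The three subcategories are additive and closed under $\Sigma^{\pm1}$, and equivalent metrics give the same ones. Colimits are computed objectwise, so $\Hom(s,-)$ commutes with them for $s\in\cs$. In particular the objects of $\fl(\cs)$ are \emph{cohomological}: they take distinguished triangles to exact sequences. We write $A$ for the colimit of $a_*$ and $\iota:a_n\to A$ for the canonical maps, and likewise with other letters.

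\begin{lemma}\label{L:stab}
Let $a_*$ be Cauchy and let $X\in\fc(\cs)$ be cohomological. For $n\gg0$, the restriction maps $\Hom(a_{n+1},X)\to\Hom(a_n,X)$ and $\Hom(A,X)\to\Hom(a_n,X)$ are bijective.
\end{lemma}

\begin{proof}
Let $d_n=\cone(a_n\to a_{n+1})$. For $n\gg0$ we have $X(d_n)=0$ and $X(\Sigma^{-1}d_n)=0$, which gives the first assertion. The second follows because $\Hom(A,X)=\lim\Hom(a_n,X)$.
\end{proof}

\begin{lemma}\label{L:cone}
Let $a_*$ and $b_*$ be Cauchy.
\begin{enumerate}[\upshape(i)]
\item Any morphism $A\to B$ is the colimit of a map from $a_*$ to a subsequence of $b_*$.
\item Any map of sequences $a_*\to b_*$ extends to a Cauchy triangle.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Factor the composites $a_n\to A\to B$ through objects $b_{k(n)}$, successively, with $k(n)$ strictly increasing. The two resulting maps $a_n\to b_{k(n+1)}$ agree in $B$, so they agree once $k(n+1)$ is large enough.

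(ii) Choose distinguished triangles $a_n\to b_n\to c_n\to\Sigma a_n$ and connect them by the $3\times3$ lemma. The cones of $c_n\to c_{n+1}$ are extensions of two null sequences, namely $\cone(b_n\to b_{n+1})$ and $\Sigma\cone(a_n\to a_{n+1})$. Hence they are null.
\end{proof}

\section{The axioms pass to the colimit}\label{S2}

We first record the two properties of strong triangles that will be used. Neither refers to the metric.

\begin{defin}
A diagram $A\to B\to C\to\Sigma A$ of cohomological functors in $\ModS$ is \emph{admissible} if the following hold.
\begin{enumerate}[\upshape(a)]
\item The sequence $A\to B\to C\to\Sigma A\to\Sigma B$ is exact.
\item For every distinguished triangle $a\to b\to c\to\Sigma a$ in $\cs$, every commutative square from $a\to b$ to $A\to B$ extends to a morphism of triangles.
\end{enumerate}
\end{defin}

Strong triangles are admissible. Indeed, (a) holds because sequential colimits are exact. In (b), the square factors through a commutative square at some stage of the Cauchy triangle, and there we can apply TR3 in $\cs$.

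\begin{lemma}\label{L:fill}
Let $A\xr{f}B\xr{g}C\xr{h}\Sigma A$ be strong, and let $A'\xr{f'}B'\xr{g'}C'\xr{h'}\Sigma A'$ be admissible with $A',B'\in\fc(\cs)$. Then $C'\in\fc(\cs)$, and any pair $u:A\to A'$, $v:B\to B'$ with $vf=f'u$ extends to a morphism of triangles $(u,v,w)$. If $u$ and $v$ are isomorphisms, so is $w$.
\end{lemma}

\begin{proof}
By (a), $C'$ vanishes wherever $B'$ and $\Sigma A'$ both do. So $C'\in\fc(\cs)$. Write the first triangle as the colimit of a Cauchy triangle $a_*\to b_*\to c_*\to\Sigma a_*$, and take $n$ large. By (b), the pair $(u\iota,v\iota)$ at stage $n$ is completed by a map $c_n\to C'$. By Lemma~\ref{L:stab} this extends to $w:C\to C'$. The identities $wg=g'v$ and $h'w=(\Sigma u)h$ hold after restriction to $b_n$ and $c_n$ respectively, so they hold, again by Lemma~\ref{L:stab}. The last assertion is the five lemma.
\end{proof}

\begin{corollary}\label{C:rec}
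Every morphism in $\fs(\cs)$ extends to a distinguished triangle. A diagram $A\to B\to C\to\Sigma A$ in $\ModS$, with $A,B\in\fs(\cs)$, is a distinguished triangle of $\fs(\cs)$ if and only if it is admissible.
\end{corollary}

\begin{proof}
By Lemma~\ref{L:cone}, a morphism $f$ in $\fs(\cs)$ extends to a strong triangle, and this triangle is admissible. By Lemma~\ref{L:fill}, any admissible diagram beginning with $f$ is isomorphic to it and has its third object in $\fc(\cs)$.
\end{proof}

The next lemma is the one that carries equations to the colimit.

\begin{lemma}\label{L:transfer}
Suppose given finitely many Cauchy sequences with colimits in $\fs(\cs)$, and let $n$ be large. For any two of the sequences, $a_*$ and $b_*$, and any morphism $\varphi:a_n\to b_n$, there is a unique $\overline\varphi:A\to B$ with $\overline\varphi\iota=\iota\varphi$. The assignment $\varphi\mapsto\overline\varphi$ preserves composites and identities, and $\overline{f_n}=\colim f_*$ for every map of sequences $f_*:a_*\to b_*$.
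\end{lemma}

\begin{proof}
Apply Lemma~\ref{L:stab} to the finitely many pairs $(a_*,B)$. The last sentence follows from the uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:A}]
Cauchy triangles can be rotated in both directions, and $a_*\xr{1}a_*\to0\to\Sigma a_*$ is one of them. With Corollary~\ref{C:rec} this gives TR1 and TR2. Lemma~\ref{L:fill} gives TR3.

For the octahedral axiom we use Observation~\ref{O:oct} and its notation. By Lemma~\ref{L:cone}(i), applied twice, $A\xr{f}B\xr{g}C$ is the colimit of maps of Cauchy sequences $a_*\xr{f_*}b_*\xr{g_*}c_*$. Lemma~\ref{L:cone}(ii) gives Cauchy triangles
\begin{gather*}
a_*\xr{f_*}b_*\xr{p_*}x_*\xr{p'_*}\Sigma a_*,\qquad
a_*\xr{g_*f_*}c_*\xr{q_*}y_*\xr{q'_*}\Sigma a_*,\\
b_*\xr{g_*}c_*\xr{r_*}z_*\xr{r'_*}\Sigma b_* .
\end{gather*}
Now $\delta_*=(\Sigma p_*)r'_*$ is also a map of Cauchy sequences. The same lemma and a rotation give a fourth Cauchy triangle
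\[
x_*\xr{\sigma_*}v_*\xr{\tau_*}z_*\xr{\delta_*}\Sigma x_* .
\]
By Corollary~\ref{C:rec}, the four colimits are distinguished triangles of $\fs(\cs)$.

Choose $n$ as in Lemma~\ref{L:transfer}, for these seven sequences and their suspensions. The octahedral axiom in $\cs$ gives an isomorphism $\theta:v_n\to y_n$ satisfying \eqref{eq:oct} at stage $n$. By Lemma~\ref{L:transfer}, the morphism $\overline\theta:V\to Y$ is an isomorphism with inverse $\overline{\theta^{-1}}$, and it satisfies \eqref{eq:oct} in $\fs(\cs)$.
\end{proof}

\section{When $\cs$ lies in a larger triangulated category}\label{S3}

Let $\cs\to\ct$ be a fully faithful triangulated functor, which we treat as an inclusion. Define $\cy:\ct\to\ModS$ by $\cy X=\Hom(-,X)|_{\cs}$. This functor commutes with $\Sigma$ and takes cohomological values, and $\Hom(s,\cy X)=\Hom_\ct(s,X)$ for $s\in\cs$.

If $\coprod a_n$ exists in $\ct$, then $\Hocolim a_*$ is the cone of the endomorphism $1-\mathrm{shift}$ of $\coprod a_n$. Applying $\Hom(-,X)$ gives the Milnor sequence
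\[
0\to{\lim}^1\Hom(\Sigma a_n,X)\to\Hom(\Hocolim a_*,X)\to\lim\Hom(a_n,X)\to0 .
\]

\begin{defin}\label{D:ext}
The inclusion $\cs\to\ct$ is a \emph{good extension} if, for every Cauchy sequence $a_*$ in $\cs$, the coproduct $\coprod a_n$ exists in $\ct$ and the natural map $\colim a_*\to\cy(\Hocolim a_*)$ is an isomorphism. In that case $\fl'(\cs)\subset\ct$ denotes the subcategory of these homotopy colimits, and $\fs'(\cs)=\fl'(\cs)\cap\cy^{-1}\big(\fc(\cs)\big)$.
\end{defin}

Both subcategories are closed under $\Sigma^{\pm1}$, and $\cy:\fl'(\cs)\to\fl(\cs)$ is essentially surjective.

\begin{lemma}\label{L:milnor}
In a good extension, let $E\in\fl'(\cs)$ and let $X\in\ct$ satisfy $\cy X\in\fc(\cs)$. Then $\Hom(E,X)\to\Hom(\cy E,\cy X)$ is bijective.
\end{lemma}

\begin{proof}
Write $E=\Hocolim a_*$ with $a_*$ Cauchy. In the Milnor sequence the last term is $\Hom(\cy E,\cy X)$, and the first vanishes by Lemma~\ref{L:stab} applied to $\Sigma a_*$.
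\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:B}]
By Lemma~\ref{L:milnor}, $\cy:\fs'(\cs)\to\fs(\cs)$ is an equivalence of categories. Let $A\to B\to C\to\Sigma A$ be a distinguished triangle of $\ct$ with $A,B\in\fs'(\cs)$. Its image under $\cy$ is admissible: (a) is the long exact sequence, and (b) is TR3 in $\ct$. By Corollary~\ref{C:rec} the image is a distinguished triangle of $\fs(\cs)$.

It remains to show that $C\in\fl'(\cs)$. Since $\cy C\in\fs(\cs)$, Lemma~\ref{L:milnor} gives a morphism $E\to C$, with $E\in\fl'(\cs)$, which $\cy$ takes to an isomorphism. Its cone $D$ has $\cy D=0$, so $\Hom(\fl'(\cs),D)=0$ by the same lemma. But $D$ is an iterated extension of $B$, $\Sigma A$ and $\Sigma E$. Hence $\Hom(D,D)=0$, and $C\cong E$.
\end{proof}

Both of the good extensions we need will come from the following lemma.

\begin{lemma}\label{L:closure}
Let $\ct$ have a good metric $\{\cn_i\}$ with $\bigcap\cn_i=0$. Give an essentially small triangulated subcategory $\cs$ the metric $\{\cs\cap\cn_i\}$, and assume the following.
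\begin{enumerate}[\upshape(i)]
\item For each $s\in\cs$ there is an $i$ with $\Hom(s,\cn_i)=0$.
\item For each Cauchy sequence $a_*$ in $\cs$, the coproduct $\coprod a_n$ exists in $\ct$ and the maps $a_n\to\Hocolim a_*$ have null cones.
\end{enumerate}
Then $\cs\to\ct$ is a good extension. An object $X$ lies in $\fl'(\cs)$ if and only if there are maps $a_n\to X$, with $a_n\in\cs$, whose cones are null.
\end{lemma}

\begin{proof}
By (i) and (ii), for fixed $s\in\cs$ the map $\Hom(s,a_n)\to\Hom(s,\Hocolim a_*)$ is bijective for $n\gg0$. So the extension is good. The ``only if'' part is (ii).

Conversely, suppose the maps $a_n\to X$ have null cones $K_n$. By (i), after passing to a subsequence we have $\Hom(a_n,K_{n+1})=0$. Then $a_n\to X$ factors through $a_{n+1}\to X$, and the resulting sequence $a_*$ is Cauchy by Reminder~\ref{R:oct}(i). The maps $a_n\to X$ factor through a single map $\Hocolim a_*\to X$. By (ii) and Reminder~\ref{R:oct}(i), its cone lies in every $\cn_i$, and so it vanishes.
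\end{proof}

\section{From $\ct^c$ to $\ct^b_c$}\label{S4}

\begin{notation}\label{N:T}
From now on $\ct$ has coproducts and a compact generator $G$. Put $H^l(X)=\Hom(G,\Sigma^lX)$, so that $X=0$ whenever $H^*(X)=0$. We assume there is an integer $A>0$ with $H^l(G)=0$ for $l\geq A$. We use three standard facts.
\begin{enumerate}[\upshape(i)]
\item The category $\ct^c$ of compact objects is the smallest thick subcategory containing $G$ \cite[Lemma~2.2]{N92}. That is, $G$ is a \emph{classical generator} of $\ct^c$. In particular $\ct^c$ is essentially small.
\item The category $\ct$ has products \cite[Proposition~8.4.6]{Nbook}.
\item The smallest subcategory $\ct^{\leq0}$ containing $G$ and closed under $\Sigma$, coproducts and extensions is the aisle of a $t$-structure \cite[Theorem~A.1]{AJS}. Thus $X\in\ct^{\geq m}$ if and only if $H^l(X)=0$ for all $l<m$.
\end{enumerate}
A $t$-structure is \emph{preferred} if its aisle lies between $\ct^{\leq-m}$ and $\ct^{\leq m}$ for some $m$. Nothing in Theorem~\ref{T:C} depends on which preferred $t$-structure is used, so we keep the one in (iii).

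The subcategories $\ct^{\leq-i}$ form a good metric on $\ct$, and also on $\ct\op$. Subcategories are given the induced metrics. The category $\ct^-_c$ consists of the objects $X$ admitting maps $E_n\to X$ with $E_n$ compact and with null cones. Finally $\ct^b_c$ consists of the bounded objects of $\ct^-_c$.
\end{notation}

\begin{observation}\label{O:bounds}
We have $H^l(\ct^{\leq0})=0$ for $l\geq A$, because the objects with this vanishing include $G$ and are closed under $\Sigma$, coproducts and extensions. It follows that $\bigcap\ct^{\leq-i}=0$.

It also follows that every compact $E$ satisfies $E\in\ct^{\leq m}$ and $\Hom(E,\ct^{\leq-m})=0$ for $m\gg0$, since such objects form a thick subcategory containing $G$. In particular, the objects of $\ct^-_c$ are bounded above.
\end{observation}

For an interval $I$, let $\langle G\rangle^I$ be the smallest subcategory containing $\Sigma^{-l}G$ for $l\in I$ and closed under extensions and direct summands. The next lemma is well known, and its proof goes back to \cite[Lemma~2.3]{N92}.

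\begin{lemma}\label{L:factor}
Any morphism $E\to K$, with $E$ compact and $K\in\ct^{\leq0}$, factors through an object of $\cp=\langle G\rangle^{(-\infty,0]}$. In particular $\cp=\ct^c\cap\ct^{\leq0}$.
\end{lemma}

\begin{proof}
Consider the objects $K$ such that every map from a compact object to $K$ factors through $\cp$. They include $G$ and are closed under $\Sigma$ and coproducts, so we need only treat extensions $K'\to K\to K''$.

Given $E\to K$, factor $E\to K''$ through $P''\in\cp$, and let $E'$ be the fibre of $E\to P''$. The map $E'\to K$ lifts to $K'$, and the lift factors through some $P'\in\cp$. Hence $E\to K$ factors through the homotopy pushout $P=\cone(E'\to P'\oplus E)$. Reminder~\ref{R:oct}(i), applied to $E'\to P'\oplus E\to E$, gives a triangle $P'\to P\to P''$. So $P\in\cp$.

For the last assertion, factor the identity of an object of $\ct^c\cap\ct^{\leq0}$.
\end{proof}

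\begin{proof}[Proof of Theorem~\ref{T:C}(i)]
We apply Lemma~\ref{L:closure} to $\ct^c\subset\ct$. Its first hypothesis is in Observation~\ref{O:bounds}. For the second, put $X=\Hocolim a_*$ and suppose that $a_m\to a_{m+1}$ has cone in $\ct^{\leq-i}$ for all $m\geq n$. Let $W\in\ct^{\geq2-i}$. Both $\Hom(-,W)$ and $\Hom(\Sigma-,W)$ invert these maps, so $\Hom(X,W)\to\Hom(a_n,W)$ is bijective by the Milnor sequence. The same holds for $\Sigma^{-1}W$, and hence $\Hom(\cone(a_n\to X),W)=0$. This cone therefore lies in $\ct^{\leq1-i}$, as required.

So the extension is good and $\fl'(\ct^c)=\ct^-_c$. Since $\ct^c\cap\ct^{\leq-i}$ contains $\Sigma^lG$ for all $l\geq i$, the functor $\cy X$ vanishes on it if and only if $X\in\ct^{\geq1-i}$. Thus $\fs'(\ct^c)=\ct^b_c$. By Theorem~\ref{T:B}, this is a triangulated subcategory of $\ct$ equivalent to $\fs(\ct^c)$. In particular it is essentially small.

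By Lemma~\ref{L:factor}, the metric on $\ct^c$ is $\{\langle G\rangle^{(-\infty,-i]}\}$. If $G'$ is any classical generator of $\ct^c$, then $G'\in\langle G\rangle^{[-m,m]}$ and $G\in\langle G'\rangle^{[-m,m]}$ for some $m$. So $\{\langle G'\rangle^{(-\infty,-i]}\}$ is an equivalent metric, and it is defined without reference to $\ct$.
\end{proof}

\section{From $\ct^b_c$ back to $\ct^c$}\label{S5}

\begin{defin}\label{D:wa}
Keep Notation~\ref{N:T}.
\begin{enumerate}[\upshape(i)]
\item $\ct$ is \emph{weakly approximable} if, after enlarging $A$, every $X\in\ct^{\leq0}$ fits in a triangle $E\to X\to D$ where $D\in\ct^{\leq-1}$ and $E$ is built from the objects $\Sigma^lG$, $|l|\leq A$, by coproducts, extensions and direct summands.
\item $\ct$ is \emph{coherent} if there is an $N>0$ such that, for every $k\in\mathbb Z$, every $X\in\ct^-_c$ fits in a triangle $X'\to X\to b$ with $X'\in\ct^-_c\cap\ct^{\leq k}$ and $b\in\ct^b_c\cap\ct^{\geq k-N}$.
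\end{enumerate}
\end{defin}

The definition of weak approximability in \cite{N24} refers to some compact generator and some $t$-structure. It is shown there that any compact generator and any preferred $t$-structure may then be used, which gives the form above. We need it only for the following lemma, due to Burke, Neeman and Pauwels \cite[Lemma~3.9(iv)]{BNP}.

\begin{lemma}\label{L:wa}
If $\ct$ is weakly approximable and $H^l(X)=0$ for all $l>-A$, then $X\in\ct^{\leq0}$.
\end{lemma}

\begin{proof}
Let $m\geq1$. There is a triangle $E\to X^{\leq m}\to D$, with $D\in\ct^{\leq m-1}$ and with $E$ built from objects $\Sigma^{-l}G$ having $l\geq m-A$. Then $\Hom(E,X)=0$, so $X^{\leq m}\to X$ factors through $D$. This map is an isomorphism on the $m$-th cohomology object for the $t$-structure, and that object is zero for $D$. So it is zero for $X$. As this holds for all $m\geq1$, the truncation $X^{\geq1}$ lies in $\bigcap\ct^{\geq m}=0$.
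\end{proof}

\begin{lemma}\label{L:dense}
Let $\ct$ be coherent. An object $X$ lies in $\ct^-_c$ if and only if there are maps $X\to b_n$, with $b_n\in\ct^b_c$, whose cones are null.
\end{lemma}

\begin{proof}
``Only if'' is immediate from coherence. Conversely, fix $i$. Choose $X\to b$ with $b\in\ct^b_c$ and cone $K\in\ct^{\leq-i}$, and choose $E\to b$ with $E$ compact and cone in $\ct^{\leq-i}$. By Lemma~\ref{L:factor}, the composite $E\to b\to K$ factors through a compact $P\in\ct^{\leq-i}$. The fibre $E'$ of $E\to P$ is compact, and $E'\to E\to b$ lifts to a map $E'\to X$. By Reminder~\ref{R:oct}(i), the cone of $E'\to b$ lies in $\ct^{\leq-i}$, and then the cone of $E'\to X$ lies in $\ct^{\leq1-i}$.
\end{proof}

\begin{prop}\label{P:back}
If $\ct$ is weakly approximable and coherent, then the inclusion of $\cs=[\ct^b_c]\op$ in $\ct\op$ is a good extension, and $\fs'(\cs)=[\ct^c]\op$.
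\end{prop}

\begin{proof}
We apply Lemma~\ref{L:closure} in $\ct\op$, writing all morphisms in $\ct$. The first hypothesis holds because the objects of $\ct^b_c$ are bounded below. For the second, let $X=\Holim b_*$ be the homotopy limit of a tower in which $b_{m+1}\to b_m$ has fibre in $\ct^{\leq-i}$ for all $m\geq n$. By Observation~\ref{O:bounds}, $H^l$ inverts these maps when $l\geq A-i$. By the Milnor sequence, $H^l(X)\to H^l(b_n)$ is bijective when $l>A-i$. So $H^l$ kills $\cone(X\to b_n)$ when $l>A-i$, and Lemma~\ref{L:wa} puts this cone in $\ct^{\leq2A-i}$.

Thus the extension is good, and $\fl'(\cs)=[\ct^-_c]\op$ by Lemma~\ref{L:dense}. So $\fs'(\cs)$ consists of the objects $X\in\ct^-_c$ such that $\Hom(X,\ct^b_c\cap\ct^{\leq-i})=0$ for some $i$. Compact objects have this property, by Observation~\ref{O:bounds}.

Conversely, given such $X$ and $i$, choose a triangle $E\to X\to D$ with $E$ compact and $D\in\ct^{\leq-i}$. Then $D\in\ct^-_c$. Indeed, if maps $E_n\to X$ from compact objects have null cones, then $E\to X$ factors through $E_n$ for $n\gg0$, and Reminder~\ref{R:oct}(i) gives maps $\cone(E\to E_n)\to D$ with the same null cones.

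Hence $D=\Holim b_*$ for a Cauchy tower in $\ct^b_c$. The maps $D\to b_n$ have null cones, so $b_n\in\ct^{\leq-i}$ for $n\gg0$. Lemma~\ref{L:milnor}, applied in $\ct\op$, gives $\Hom(X,D)=\lim\Hom(X,b_n)=0$. Therefore $X$ is a direct summand of $E$, and is compact.
\end{proof}

It remains to recover the metric. In the next proposition, orthogonals are taken inside $\ct^b_c$. For $b\in\ct^b_c$ put $\cq(b)=\{\Sigma^lb\mid l\geq0\}^\perp$. Call $b$ \emph{minimal} if, for every $b'\in\ct^b_c$, there is a $k\in\mathbb Z$ with $\Sigma^k\cq(b)\subset\cq(b')$.

\begin{prop}\label{P:metric}
If $\ct$ is coherent, then minimal objects exist. For any minimal $b$, the subcategories ${}^\perp\big(\Sigma^i\cq(b)\big)$ form a good metric equivalent to $\{\ct^b_c\cap\ct^{\leq-i}\}$.
\end{prop}

\begin{proof}
Choose a triangle $G'\to G\to b_0$ with $G'\in\ct^{\leq-1}$ and $b_0\in\ct^b_c$. We claim that $\cq(b_0)=\ct^b_c\cap\ct^{\geq1}$. The inclusion $\supset$ holds because $b_0\in\ct^{\leq0}$. If $W\in\ct^b_c$ is not in $\ct^{\geq1}$, let $m\leq0$ be the largest integer with $W\in\ct^{\geq m}$. There is a nonzero map $\Sigma^{-m}G\to W$. It vanishes on $\Sigma^{-m}G'\in\ct^{\leq m-1}$, so it factors through $\Sigma^{-m}b_0$. Thus $W\notin\cq(b_0)$, which proves the claim.

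Any $b'\in\ct^b_c$ lies in some $\ct^{\leq m}$, and then $\Sigma^{-m}\cq(b_0)\subset\cq(b')$. So $b_0$ is minimal. Each $\cq(b)$ is closed under $\Sigma^{-1}$, so the subcategories in the statement form a good metric, and by definition any two minimal objects give equivalent metrics. It is therefore enough to show that
\[
\ct^b_c\cap\ct^{\leq0}\ \subset\ {}^\perp\cq(b_0)\ \subset\ \ct^b_c\cap\ct^{\leq N+1}.
\]
The first inclusion is clear. For $X\in{}^\perp\cq(b_0)$, coherence gives a triangle $X'\to X\to X''$ with $X'\in\ct^{\leq N+1}$ and $X''\in\cq(b_0)$. The map $X\to X''$ vanishes, so $X$ is a direct summand of $X'$.
\end{proof}

Theorem~\ref{T:C}(ii) follows from Theorem~\ref{T:B} and Propositions~\ref{P:back} and~\ref{P:metric}.

\end{document}
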